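\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\title{Geodesic random walks and stochastic completeness on Finsler manifolds with curvature bounded below.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Finsler version of Yau's theorem on stochastic completeness. On a forward complete Finsler manifold with finite reversibility and Ricci curvature bounded below, the geodesic random walks defined by the Hilbert form converge to a non-exploding diffusion. Neither uniform ellipticity nor a bound on a non-Riemannian curvature is needed. The main tool is a Bishop type volume inequality that involves no $S$-curvature. For general step distributions we replace bounded geometry by one-sided bounds. In both results the curvature may tend to $-\infty$ at the optimal rate. Examples show that the unrestricted Finsler analogue of Yau's theorem is false.
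\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction.}

A particle that repeatedly picks a random direction and follows the corresponding geodesic for a short time looks, on a large scale, like a diffusing particle. Locally this is a form of the central limit theorem. On a non-compact manifold there is also a global question, since the geometry may carry the particle to infinity in finite time. If this does not happen, the diffusion is called \emph{stochastically complete}.

In Riemannian geometry both questions are well understood. Convergence of geodesic random walks was studied by E.\ J\o rgensen \cite{Jorgensen}. By a theorem of S.-T.\ Yau \cite{Yau}, Brownian motion on a complete manifold with Ricci curvature bounded below is stochastically complete. It is even enough that $\Ric\geq-\kappa^2(r)$ at distance $r$ from a fixed point, where $\kappa$ is non-decreasing and $\int^\infty\di r/\kappa(r)=\infty$, see \cite{Varopoulos,Hsu89}.

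The Finsler case was treated by T.\ Ma, V.\ S.\ Matveev and I.\ Pavlyukevich \cite[Theorem 2.1]{MMP}. They proved convergence and stochastic completeness for manifolds of \emph{bounded geometry}. This means that the fundamental tensor is uniformly elliptic, and that the flag curvature and the $T$-curvature are bounded from both sides. They raised the problem of relaxing this assumption. The best answer one could hope for is Yau's theorem itself: a lower bound on the Ricci curvature should suffice.

We show that this is true for the step distribution defined by the Hilbert form, one of the three canonical distributions in \cite[\S 2.3.2]{MMP}, provided that $F(-v)/F(v)$ is bounded. In particular, it is true for every reversible metric. We also show that neither restriction can be omitted. In every dimension $m\geq2$ there is a complete metric with arbitrarily small flag curvature for which this canonical diffusion explodes. There is also a complete, uniformly elliptic metric with arbitrarily small flag curvature for which another step distribution leads to explosion. So a theorem about all step distributions needs a further hypothesis, such as one on the $T$-curvature. We prove such a theorem as well. It keeps only one side of each of the three bounds in \cite{MMP}, and allows the curvature bounds to grow.

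Let us describe the relation to earlier work. The generator defined by the Hilbert form is, up to a factor, the Finsler--Laplace operator of T.\ Barthelm\'e \cite{Barthelme}, who proved that it is symmetric with respect to the Holmes--Thompson volume. The test of A.\ Grigor'yan \cite{Grigoryan} therefore reduces our problem to an estimate for the volume of balls. The Finsler volume comparison theorems known to us need more than a Ricci bound. They assume a bound on the $S$-curvature \cite{Shen97}, on a weighted Ricci curvature \cite{OhtaInt}, or on the ellipticity of the fundamental tensor \cite{Wu}. A weighted Ricci bound is also the hypothesis under which Q.\ Xia \cite{Xia} proves conservativeness of a different semigroup, the linearisation of the nonlinear Finsler heat flow.

The reason for these assumptions is that the Jacobian of the exponential map contains a factor, the change of the distortion along the geodesic, which the comparison of Jacobi fields does not see. Our main observation is that this factor is inverted when the two endpoints exchange their roles. It cancels if one integrates over both endpoints and uses the Cauchy--Schwarz inequality. This gives Theorem \ref{thm:volume}, and as a special case the sharp bound $\vol(M)\leq\vol(\mathbb S^m)$ for the Busemann--Hausdorff volume when $\Ric\geq(m-1)F^2$.

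The remaining tools are known. That non-explosion implies convergence of the walks is a localisation argument in the manner of \cite{SV}; see \cite[\S 11]{BNR} for a version on manifolds. For general step distributions we combine Calabi's support functions \cite{Calabi} with Shen's Hessian comparison theorem \cite{Shen}. The latter is also the main tool of \cite{MMP}, and S.\ Ohta \cite{OhtaUnif} used one-sided bounds like ours to estimate the concavity of the squared distance.

\section{Setting and results.}

\subsection{Finsler manifolds.}

Let $(M,F)$ be a Finsler manifold of dimension $m\geq2$. The function $F$ is smooth away from the zero section and strongly convex, but need not be reversible. Our references are \cite{BCS,Shen}. We write $g_v$ for the fundamental tensor at $v\neq0$ and $F^*$ for the dual norm, and put
\[
D_pM=\{F\leq1\},\qquad I_pM=\{F=1\}\subset T_pM,\qquad D^*_pM=\{F^*\leq1\}\subset T_p^*M.
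\]
The distance from $p$ to $q$ is $d(p,q)$. The geodesic with initial velocity $v$ is $\gamma_v$, and
\[
\Hess f(v):=\frac{\di^2}{\di t^2}\Big|_{t=0}f(\gamma_v(t)).
\]
We denote the flag curvature by $K$ and the (unweighted) Ricci curvature by $\Ric$. In terms of the coefficients $\Gamma^k_{ij}$ of the Chern connection, the $T$-curvature is
\[
T_w(v)=g_w\big(w,(\Gamma^k_{ij}(v)-\Gamma^k_{ij}(w))v^iv^j\partial_k\big).
\]

Let $\omega_m$ be the volume of the Euclidean unit ball, and let $\ell_p$ be the Lebesgue measure on $T_pM$ with $\ell_p(D_pM)=\omega_m$. These measures define the \emph{Busemann--Hausdorff volume} $\vol$ on $M$. The \emph{distortion} $\tau$ is defined by the requirement that the volume element of the scalar product $g_v$ is $\ex^{\tau(v)}\ell_p$. Its derivative along the geodesic flow is the \emph{$S$-curvature}.

The following is a standing assumption.

\medskip\noindent
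$\mathbf H_c$: $(M,F)$ is connected and forward complete.

\medskip
We fix $o\in M$ and put $\rho=d(o,\cdot)$. The sets $\{\rho\leq r\}$ are compact by the Hopf--Rinow theorem. Below, $\kappa,\Lambda\colon[0,\infty)\to[1,\infty)$ denote continuous non-decreasing functions. We consider two alternative curvature hypotheses.

\medskip\noindent
$\mathbf H_{\Ric}$: There are $\kappa,\Lambda$ with $\int_0^\infty\frac{\di r}{\Lambda(r)\kappa(r)}=\infty$ such that for all $p$ and all non-zero $v\in T_pM$
\[
\Ric(v)\geq-(m-1)\kappa^2(\rho(p))F^2(v),\qquad F(-v)\leq\Lambda(\rho(p))F(v).
\]

\noindent
$\mathbf H_{K}$: There are $C\geq1$ and $\kappa$ with $\int_0^\infty\frac{\di r}{\kappa(r)}=\infty$ such that for all $p$, all flags at $p$ and all non-zero $v,w\in T_pM$
\[
g_w(v,v)\leq C^2F^2(v),\qquad K\geq-\kappa^2(\rho(p)),\qquad T_w(v)\geq-\kappa(\rho(p))F(w)F^2(v).
\]

For a reversible metric one takes $\Lambda=1$, and $\mathbf H_{\Ric}$ becomes the Riemannian condition from the Introduction. Bounded geometry with constants $C,\lambda$ in the sense of \cite[Definition 2.1]{MMP} implies $\mathbf H_K$ with the constant function $\kappa=\max\{1,\lambda C^2\}$.

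\subsection{Rescaled geodesic random walks.}

We use the same step distributions as \cite{MMP}.

\medskip\noindent
$\mathbf H_\nu$: $\{\nu_p\}$ is a family of probability measures, either on the discs $D_pM$ or on the indicatrices $I_pM$, given by a density that is smooth on the total space.

\medskip
Let $\mu_p$ be the mean of $\nu_p$. Given $p_0\in M$ and $N\geq1$, the walk $\xi^N$ starts at $p_0$. If it is at $p$ at time $k/N$, we draw $Y$ from $\nu_p$, independently of the past, and set
\[
\xi^N_{(k+t)/N}=\exp_p\Big(t\Big(\frac{Y-\mu_p}{\sqrt N}+\frac{\mu_p}N\Big)\Big),\qquad 0\leq t\leq1.
\]
The candidate for the limit generator, found in \cite{MMP}, is
\begin{equation}\label{e:A}
Af(p)=\di f(\mu_p)+\frac12\int_{T_pM}\Hess f(Y-\mu_p)\,\nu_p(\di Y).
\end{equation}
It is a non-degenerate elliptic operator with smooth coefficients, see \S\ref{s:conv}. It therefore generates a diffusion $\xi$, defined up to its explosion time $\mathfrak e$. Stochastic completeness means that $\mathfrak e=\infty$ almost surely for every starting point.

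For $j=0,1,2$, let $\nu^{(j)}_p$ be the normalised radial projection to $I_pM$ of the measure $\ex^{j\tau}\ell_p$ on $D_pM$. These correspond to the three canonical constructions of \cite[\S 2.3.2]{MMP}.
\begin{itemize}
\item The normalised Lebesgue measure on $D_pM$ projects to $\nu_p^{(0)}$.
\item The normalised Riemannian volume of the fundamental tensor on $I_pM$ is $\nu_p^{(1)}$.
\item The fibre measure of the Liouville volume $\omega\wedge(\di\omega)^{m-1}$, where $\omega$ is the Hilbert form, is $\nu^{(2)}_p$. We call it the \emph{Hilbert measure}.
\end{itemize}
The Legendre transform has Jacobian $\det g_v$. Hence the Hilbert measure is the law of the unit vector $\partial F^*/\partial\eta$, where $\eta$ is uniformly distributed in $D_p^*M$.

\subsection{The main result.}

\begin{thm}\label{thm:main}
Let $\mathbf H_c$ hold, and assume one of the following:
\begin{enumerate}
\item[(a)] $\nu$ is the Hilbert measure and $\mathbf H_{\Ric}$ holds;
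\item[(b)] $\nu$ is any family satisfying $\mathbf H_\nu$, and $\mathbf H_K$ holds.
\end{enumerate}
Then the diffusion $\xi$ with generator \eqref{e:A} is stochastically complete, and for every starting point the walks $\xi^N$ converge weakly to $\xi$ in $C([0,\infty),M)$.
\end{thm}

Part (b) contains \cite[Theorem 2.1]{MMP}. (The walks with Poisson jump times, also used there, have the same limit, because the time change tends to the identity.) For the two other canonical measures, the proof of (a) gives the following.

\begin{cor}\label{cor:S}
Let $F$ be reversible, let $\mathbf H_c$ and $\mathbf H_{\Ric}$ hold, and let the $S$-curvature be bounded on unit vectors. Then the conclusion of Theorem \ref{thm:main} also holds for the normalised Lebesgue measure on $D_pM$ and for $\nu^{(1)}$.
\end{cor}

\subsubsection{Volume comparison without $S$-curvature.}

Let $V_k(R)$ be the volume of a ball of radius $R$ in the simply connected $m$-dimensional Riemannian space of constant curvature $k$.

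\begin{thm}\label{thm:volume}
Let $\mathbf H_c$ hold and let $U_0,U_1\subset M$ be compact. Suppose that every minimal geodesic $\gamma$ from a point of $U_0$ to a point of $U_1$ has length at most $R$ and satisfies $\Ric(\dot\gamma)\geq(m-1)kF^2(\dot\gamma)$. Then
\[
\sqrt{\vol(U_0)\vol(U_1)}\leq V_k(R).
\]
\end{thm}

If $\Ric\geq(m-1)F^2$, then $M$ is compact with diameter at most $\pi$ by the Bonnet--Myers theorem. Taking $U_0=U_1=M$ gives $\vol(M)\leq\vol(\mathbb S^m)$. Equality holds for the round sphere. It also holds for the Katok metrics (see \cite[\S 2.4]{MMP}), which have $K=1$ and whose unit discs are translates of the round ones.

\subsubsection{Necessity of the hypotheses.}

\begin{thm}\label{thm:sharp}
Let $m\geq2$ and $\eps>0$. In each of the following classes there is a forward and backward complete metric on a manifold diffeomorphic to $\R^m$ for which $\xi$ explodes with positive probability, and no subsequence of $\{\xi^N\}$ converges weakly in $C([0,\infty),M)$.
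\begin{enumerate}
\item[(i)] Finsler metrics with $|K|\leq\eps$, with the Hilbert measure.
\item[(ii)] Finsler metrics with $|K|\leq\eps$ and $(1+\eps)^{-1}F^2(v)\leq g_w(v,v)\leq(1+\eps)F^2(v)$, with a suitable centred family satisfying $\mathbf H_\nu$.
\item[(iii)] Riemannian metrics with $K\geq-\kappa^2(\rho)$, with the Hilbert measure, for any prescribed $\kappa$ such that $\int_0^\infty\di r/\kappa(r)<\infty$.
\end{enumerate}
\end{thm}

By (i), the condition on $F(-v)/F(v)$ cannot be omitted from $\mathbf H_{\Ric}$. By (ii), part (a) of Theorem \ref{thm:main} does not extend to all measures, and the $T$-curvature condition cannot be omitted from $\mathbf H_K$ or from the theorem of \cite{MMP}. Statement (iii) is classical, cf.\ \cite{Varopoulos}. It shows that the growth condition on $\kappa$ is optimal in (b), and in (a) when $\Lambda$ is bounded.

We leave open whether the $T$-curvature condition is needed for reversible metrics, whether the bound on $g_w$ is needed in $\mathbf H_K$, and whether the bound on $S$ is needed in Corollary \ref{cor:S}. We do not claim that the admissible growth of $\Lambda$ is optimal.

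\subsection{Example: Explosion for the Funk metric.}

There is a classical surface on which the canonical diffusion explodes. Let $|\cdot|$ be the metric of the hyperbolic plane, let $r$ be the hyperbolic distance from a point, and put $b=\tanh r$. The Funk metric of the disc is
\[
F(v)=|v|+b\,\di r(v).
\]
It is forward complete and has $K=-1/4$, see \cite{Shen}.

The set $D_p^*M$ is the hyperbolic unit disc translated by $b\,\di r$. So the Holmes--Thompson area is the hyperbolic area. The Hilbert measure is the law of $n/(1+b\cos\theta)$, where the hyperbolic unit vector $n$ makes the angle $\theta$ with $\partial_r$, and $\theta$ has density $(1+b\cos\theta)/2\pi$. The radial variance is
\[
a(r)=\frac1{2\pi}\int_0^{2\pi}\frac{\cos^2\theta\,\di\theta}{1+b\cos\theta}=\frac{\cosh^2r}{1+\cosh r}.
\]
By Lemma \ref{l:sym} below, $A$ acts on functions of $r$ by $Af=(a\sinh r\,f')'/(2\sinh r)$. Since
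\[
\int_1^\infty\frac{\cosh r}{a(r)\sinh r}\,\di r<\infty,
\]
Lemma \ref{l:feller} shows that the diffusion explodes with positive probability.

\section{Preliminaries.}

\subsection{Comparison results in Finsler geometry.}

Let $\mathcal W$ be the set of pairs $(x,y)$, $x\neq y$, such that the minimal geodesic from $x$ to $y$ is unique and $y$ is not conjugate to $x$ along it. Under $\mathbf H_c$ the set $\mathcal W$ is open, and the geodesic depends smoothly on $(x,y)\in\mathcal W$. Since every cut locus has measure zero, $\mathcal W$ has full measure in $M\times M$. If $x$ is an interior point of a minimal geodesic ending at $y$, then $(x,y)\in\mathcal W$. For the theory of the cut locus see \cite[Chapters 7, 8]{BCS}.

Let $(x,y)\in\mathcal W$ and let $\gamma\colon[0,1]\to M$ be the minimal geodesic. In a parallel $g_{\dot\gamma}$-orthonormal frame the Jacobi equation reads
\begin{equation}\label{e:jac}
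B''+\mathcal R(t)B=0,
\end{equation}
where the matrix $\mathcal R(t)$ is symmetric, annihilates $\dot\gamma$ and has trace $\Ric(\dot\gamma)$. Let $B_0$ be the matrix solution with $B_0(0)=0$, $B_0'(0)=I$, and put $J(x,y)=\det B_0(1)>0$. Bishop's estimate concerns only the equation \eqref{e:jac}, so it holds as in the Riemannian case \cite{Shen97}: if $\Ric(\dot\gamma)\geq(m-1)kF^2(\dot\gamma)$, then
\begin{equation}\label{e:bishop}
J(x,y)\leq J_k(d(x,y)),\qquad J_k(r):=\big(s_k(r)/r\big)^{m-1}.
\end{equation}
Here $s_k''+ks_k=0$, $s_k(0)=0$, $s_k'(0)=1$. For $k>0$ we set $s_k=0$ beyond its first positive zero.

We also use the upper Hessian comparison theorem \cite[\S 15.1]{Shen}. Let $(x,y)\in\mathcal W$ with $d(x,y)=1$, put $w=\dot\gamma(1)$, and suppose that $K\geq-k^2$ along $\gamma$, where $k>0$. Then for all non-zero $v\in T_yM$
\begin{equation}\label{e:hess}
\Hess\big(d(x,\cdot)\big)(v)\leq k\coth k\,\big(g_w(v,v)-g_w(w,v)^2\big)-T_w(v).
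\end{equation}

\subsection{Tests for stochastic completeness.}

A smooth, possibly degenerate, elliptic operator without zero order term generates a diffusion up to explosion. Its law is the unique solution of the corresponding martingale problem \cite[\S 1.3]{Hsu}. For the non-degenerate operator $A$, the function $u(p)=\mathbf E_p\ex^{-\mathfrak e}$ is the decreasing limit of the solutions of $Au=u$ with boundary value $1$ on an exhaustion of $M$. Hence
\begin{equation}\label{e:u}
u\in\mathcal C^\infty(M),\qquad 0\leq u\leq1,\qquad Au=u.
\end{equation}
By the strong maximum principle, either $u\equiv0$ and $\xi$ is stochastically complete, or $\xi$ explodes with positive probability from every starting point.

\begin{prp}[Grigor'yan {\cite[Theorem 11.8]{Grigoryan}}]\label{p:grig}
Let $h$ be a complete Riemannian metric on $M$, with balls $B^h_t$ centred at $o$, and let $\mathfrak m$ be a smooth positive measure. If
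\[
\int^\infty\frac{t\,\di t}{\log(2+\mathfrak m(B_t^h))}=\infty,
\]
then the diffusion generated by $\frac12\dv_{\mathfrak m}\nabla^h$ is stochastically complete.
\end{prp}

To prove explosion we use Feller's test in the following form.

\begin{lem}\label{l:feller}
Let $s\colon M\to(-\infty,s_\infty)$ be continuous, where $s_\infty\leq\infty$, and smooth on the non-empty set $\{s>s_0\}$. Suppose that on this set $A$ acts on functions of $s$ by $Af=(Pf')'/(2W)$, with $P,W$ smooth and positive on $[s_0,s_\infty)$. If
\begin{equation}\label{e:feller}
\int_{s_0}^{s_\infty}\frac1{P(x)}\int_{s_0}^xW(y)\,\di y\,\di x<\infty,
\end{equation}
then $\xi$ is not stochastically complete.
\end{lem}

\begin{proof}
Let $f(s)$ be the integral \eqref{e:feller} with upper limit $s$. On $\{s>s_0\}$ the function $f$ is positive and bounded, and $Af=1/2$. Start $\xi$ at a point $p$ of this set, and let $\sigma$ be the exit time from it. If $\mathfrak e=\infty$ almost surely, then $\mathbf Ef(\xi_{t\wedge\sigma})=f(p)+\frac12\mathbf E(t\wedge\sigma)$. Thus $\mathbf E\sigma<\infty$. Letting $t\to\infty$ gives $0=f(p)+\frac12\mathbf E\sigma$, a contradiction.
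\end{proof}

\section{Proof of the main theorem.}

\subsection{Convergence of geodesic random walks.}\label{s:conv}

We first reduce the problem to stochastic completeness. No curvature assumption is needed for this.

\begin{prp}\label{p:conv}
Let $\mathbf H_c$ and $\mathbf H_\nu$ hold. Then $A$ is non-degenerate elliptic with smooth coefficients. If $\xi$ is stochastically complete, then $\xi^N$ converges weakly to $\xi$ in $C([0,\infty),M)$. Otherwise no subsequence of $\{\xi^N\}$ is tight.
\end{prp}

\begin{proof}
The measure $\nu_p$ gives no mass to affine hyperplanes. So its covariance, which is twice the symbol of $A$, is positive definite, and $\mu_p$ lies in the interior of $D_pM$. The function $\Hess f$ is $2$-homogeneous and smooth off the zero section. Writing \eqref{e:A} in polar coordinates centred at $\mu_p$, we see that the coefficients of $A$ are smooth.

For smooth $f$, the third derivative of $f$ along geodesics is a continuous function on $TM$. Taylor's formula along the geodesic with initial velocity $Y-\mu_p+\mu_p/\sqrt N$ therefore gives
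\begin{equation}\label{e:taylor}
N\big(\mathbf E_pf(\xi^N_{1/N})-f(p)\big)\longrightarrow Af(p)\quad\text{locally uniformly in }p.
\end{equation}

Fix $t_0>0$ and a relatively compact open set $\Omega\ni p_0$. Choose a smooth compactly supported $\chi\colon M\to[0,1]$ that equals $1$ near $\overline\Omega$. Let $\tilde\xi^N$ be the walk which at $p$ makes its step with probability $\chi^2(p)$, and otherwise rests for the time $1/N$. By $\mathbf H_c$, all these walks stay in one compact set. For smooth $f$, the one-step increments of $f(\tilde\xi^N)$ are $O(N^{-1/2})$. By \eqref{e:taylor}, their conditional means are $N^{-1}(\chi^2Af+o(1))$, uniformly. Burkholder's inequality and the bound $O(\sqrt N)$ on the speed give
\[
\mathbf E|f(\tilde\xi_t^N)-f(\tilde\xi_s^N)|^4\leq c\,|t-s|^2,\qquad s,t\leq t_0,
\]
with $c$ independent of $N$. We apply this to the components of an embedding of $M$ into a Euclidean space. By Kolmogorov's criterion, $\{\tilde\xi^N\}$ is tight. Every limit point solves the martingale problem for $\chi^2A$, so $\tilde\xi^N$ converges to the diffusion with this generator.

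Up to the exit from $\Omega$, the modification changes neither the law of the walk nor that of the diffusion. Since $\Omega$ is arbitrary,
\begin{equation}\label{e:vague}
\mathbf E\,G(\xi^N)\longrightarrow\mathbf E\big[G(\xi);\,\mathfrak e>t_0\big]
\end{equation}
for every bounded continuous $G$ on $C([0,t_0],M)$ that vanishes on all paths leaving some compact set.

Let $\chi_n\uparrow1$ be compactly supported cut-off functions, equal to $1$ on the sets of an exhaustion, and put $G_n(x)=\min_{t\leq t_0}\chi_n(x_t)$. Suppose that $\xi$ is stochastically complete. Then $\lim_n\lim_N\mathbf EG_n(\xi^N)=1$. Applying \eqref{e:vague} to $GG_n$, we obtain $\mathbf EG(\xi^N)\to\mathbf EG(\xi)$ for all bounded continuous $G$.

Otherwise choose $t_0$ with $\mathbf P(\mathfrak e>t_0)<1$. For every compact $\mathcal K\subset M$, \eqref{e:vague} with $G=G_n$ and $n$ large gives
\[
\limsup_N\mathbf P\big(\xi^N([0,t_0])\subset\mathcal K\big)\leq\mathbf P(\mathfrak e>t_0).
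\]
This excludes tightness of any subsequence.
\end{proof}

\subsection{The volume inequality.}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
For $(x,y)\in\mathcal W$, let $\gamma\colon[0,1]\to M$ be the minimal geodesic from $x$ to $y$, and put
\[
v_0(x,y)=\dot\gamma(0)\in T_xM,\qquad v_1(x,y)=\dot\gamma(1)\in T_yM.
\]
Both vectors have length $d(x,y)$. A geodesic is determined by its velocity at any one time. Hence $y\mapsto v_0(x,y)$ is injective for fixed $x$, and $x\mapsto v_1(x,y)$ is injective for fixed $y$. Let $j_0$ and $j_1$ be the Jacobians of these two maps, with respect to $\vol$ in the source and $\ell_x$, respectively $\ell_y$, in the target.

The inverse of the first map is $\exp_x$. In the parallel orthonormal frame its differential is $B_0(1)$. The inverse of the second map sends $\dot\gamma(1)$ to $\gamma(0)$. Its differential is $-B_1(0)$, where $B_1$ solves \eqref{e:jac} with $B_1(1)=0$, $B_1'(1)=-I$. Both Jacobi matrices belong to the same oriented geodesic, so reversibility plays no role here.

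Since $\mathcal R$ is symmetric, the Wronskian $B_1^{\top}B_0'-(B_1')^{\top}B_0$ is constant. Its values at $t=0$ and $t=1$ give the identity $B_1(0)^\top=B_0(1)$, familiar from Riemannian geometry. So both determinants equal $J=J(x,y)$. The volume elements of the frame at the two endpoints are $\ex^{\tau(v_0)}\ell_x$ and $\ex^{\tau(v_1)}\ell_y$. Therefore
\[
j_0=J^{-1}\ex^{\tau(v_1)-\tau(v_0)},\qquad j_1=J^{-1}\ex^{\tau(v_0)-\tau(v_1)}.
\]
The distortion cancels in the product. With \eqref{e:bishop} we get
\begin{equation}\label{e:key}
1=J\sqrt{j_0j_1}\leq\sqrt{J_k(d)\,j_0}\;\sqrt{J_k(d)\,j_1}\qquad\text{on }\mathcal W\cap(U_0\times U_1).
\end{equation}

For fixed $x\in U_0$, the substitution $v=v_0(x,y)$ gives
\[
\int_{U_1}J_k(d)\,j_0\,\vol(\di y)\leq\int_{\{F\leq R\}}J_k(F(v))\,\ell_x(\di v)=m\omega_m\int_0^Rs_k^{m-1}(r)\,\di r=V_k(R).
\]
In the same way, $\int_{U_0}J_k(d)\,j_1\vol(\di x)\leq V_k(R)$ for fixed $y\in U_1$. We integrate \eqref{e:key} over $U_0\times U_1$ and use the Cauchy--Schwarz inequality:
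\[
\vol(U_0)\vol(U_1)\leq\sqrt{V_k(R)\vol(U_0)}\;\sqrt{V_k(R)\vol(U_1)}.
\]
This is the assertion.
\end{proof}

\begin{lem}\label{l:growth}
Under $\mathbf H_c$ and $\mathbf H_{\Ric}$ there are $c_0,c_1>0$ such that
\[
\log\big(2+\vol\{\rho\leq r\}\big)\leq c_1r\,\kappa(r+c_0),\qquad r\geq1.
\]
\end{lem}

\begin{proof}
Take $U_0=\{\rho\leq1\}$, $U_1=\{\rho\leq r\}$ and $c_0=1+\max_{U_0}d(\cdot,o)$. A minimal geodesic from a point of $U_0$ to a point of $U_1$ has length at most $r+c_0-1$, so it lies in $\{\rho\leq r+c_0\}$. Theorem \ref{thm:volume} applies with $R=r+c_0$ and $k=-\kappa^2(R)$, and gives $\vol(U_1)\leq V_k(R)^2/\vol(U_0)$. It remains to note that $V_k(R)\leq m\omega_m\ex^{(m-1)R\kappa(R)}$.
\end{proof}

\subsection{Stochastic completeness under a Ricci bound.}

Let $\vol_j$ be the measure on $M$ whose density with respect to $\vol$ is $\omega_m^{-1}\int_{D_pM}\ex^{j\tau}\di\ell_p$. Thus $\vol_0=\vol$. Writing $|\cdot|$ for the Lebesgue measure in local coordinates, we have
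\begin{equation}\label{e:HT}
\vol_2=\frac{|D_pM|\,|D_p^*M|}{\omega_m^2}\,\vol=\frac{|D_p^*M|}{\omega_m}\,\di x,
\end{equation}
which is the Holmes--Thompson volume. For $j=2$, formula \eqref{e:sym} below is due to Barthelm\'e \cite{Barthelme}.

\begin{lem}\label{l:sym}
Let $\nu=\nu^{(j)}$, where either $j=2$ or $F$ is reversible. Then $\mu_p=0$. With $a=\int v\otimes v\,\nu_p(\di v)$ we have
\begin{equation}\label{e:sym}
Af=\frac12\dv_{\vol_j}(a\,\di f)+\frac{2-j}2\int_{I_pM} S(v)\,\di f(v)\,\nu_p(\di v).
\end{equation}
If $F(-v)\leq\Lambda(\rho)F(v)$ for all $v$, then for all covectors $\eta$
\begin{equation}\label{e:bounds}
a(\eta,\eta)\leq\Lambda(\rho)F^*(\eta)^2,\qquad\text{and}\qquad\vol_j\leq\Lambda(\rho)^m\vol.
\end{equation}
\end{lem}

\begin{proof}
In the reversible case $\nu_p$ is even. For $j=2$ the mean is proportional to $\int_{D_p^*M}\partial F^*/\partial\eta\,\di\eta$. This vanishes by the divergence theorem, because $F^*$ is constant on the boundary.

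Consider the measures $\lambda_j=\nu_p^{(j)}(\di v)\vol_j(\di p)$ on the indicatrix bundle. We have $\lambda_j=\ex^{(j-2)\tau}\lambda_2$, and $\lambda_2$ is a constant multiple of the Liouville measure. So $\lambda_2$ is invariant under the geodesic spray $X$. Since $X\tau=S$, integration by parts gives, for smooth compactly supported $\phi$ on $M$,
\[
2\int\phi\,Af\,\di\!\vol_j=\int\phi\,X^2f\,\di\lambda_j=-\int X\phi\,Xf\,\di\lambda_j+(2-j)\int\phi\,S\,Xf\,\di\lambda_j.
\]
This is \eqref{e:sym}.

On $I_pM$ we have $(F^*(\eta)-\eta(v))(F^*(-\eta)+\eta(v))\geq0$. Integrating and using $\mu_p=0$, we get $a(\eta,\eta)\leq F^*(\eta)F^*(-\eta)\leq\Lambda F^*(\eta)^2$.

The symmetric convex body $E=D_pM\cap(-D_pM)$ satisfies $D_pM\subset\Lambda E$, and its polar body contains $D^*_pM$. By the Blaschke--Santal\'o inequality, the product of the volumes of $E$ and its polar is at most $\omega_m^2$. So \eqref{e:HT} gives $\vol_2\leq\Lambda^m\vol$. The case $j=0$ is trivial, and the case $j=1$ follows by the Cauchy--Schwarz inequality.
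\end{proof}

\begin{prp}\label{p:ric}
In the situation of Lemma \ref{l:sym}, assume $\mathbf H_c$ and $\mathbf H_{\Ric}$. Then the diffusion generated by $A_0f=\frac12\dv_{\vol_j}(a\,\di f)$ is stochastically complete.
\end{prp}

\begin{proof}
Let $h$ be the Riemannian metric dual to $a$. By \eqref{e:bounds}, $F(v)\leq\sqrt{\Lambda(\rho)}\,|v|_h$. Put
\[
\phi(r)=\int_0^r\Lambda(t)^{-1/2}\,\di t.
\]
Then $\phi(r)\to\infty$, because $\Lambda^{-1/2}\geq(\Lambda\kappa)^{-1}$.

Along a curve starting at $o$, the function $\rho$ is at most the $F$-length travelled so far. Since $\Lambda$ is non-decreasing, such a curve of $F$-length $L$ has $h$-length at least $\phi(L)$. Hence $B^h_{\phi(r)}\subset\{\rho\leq r\}$. In particular $h$ is complete.

We substitute $t=\phi(r)$ in the integral of Proposition \ref{p:grig}, with $\mathfrak m=\vol_j$. We have $\phi\phi'\geq r/\Lambda(r)$. By \eqref{e:bounds} and Lemma \ref{l:growth}, the integral is at least
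\[
\int_1^\infty\frac{r\,\di r}{\Lambda(r)\big(c_1r\kappa(r+c_0)+m\log\Lambda(r)\big)}.
\]
Where $\Lambda(r)\leq\ex^r$, the integrand is at least $(c_1+m)^{-1}\theta(r)$, with $\theta(r)=1/(\Lambda\kappa)(r+c_0)$. Elsewhere $\theta(r)\leq\ex^{-r}$. Since $\int_1^\infty\theta=\infty$ by $\mathbf H_{\Ric}$, the integral diverges.
\end{proof}

For the Hilbert measure $A=A_0$. So Propositions \ref{p:conv} and \ref{p:ric} prove Theorem \ref{thm:main}(a).

\begin{proof}[Proof of Corollary \ref{cor:S}]
By homogeneity, the generator for the Lebesgue measure on $D_pM$ is $m/(m+2)$ times the generator for $\nu^{(0)}$. It is thus enough to treat $\nu^{(0)}$ and $\nu^{(1)}$. Let $|S|\leq S_0$ on unit vectors. By \eqref{e:sym} and the Cauchy--Schwarz inequality, $A=A_0+Z$ for a vector field $Z$ with $|Z|_h\leq S_0$.

Let $\sigma$ be the exit time from a relatively compact open set. By Girsanov's theorem, up to time $t\wedge\sigma$ the law of the $A$-diffusion has a density with respect to that of the $A_0$-diffusion, with second moment at most $\ex^{S_0^2t}$. Hence
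\[
\mathbf P^A(\sigma\leq t)^2\leq\ex^{S_0^2t}\,\mathbf P^{A_0}(\sigma\leq t).
\]
By Proposition \ref{p:ric}, the right-hand side tends to zero along an exhaustion of $M$. Now apply Proposition \ref{p:conv}.
\end{proof}

\subsection{Stochastic completeness for general measures.}

In this section we assume $\mathbf H_c$, $\mathbf H_\nu$ and $\mathbf H_K$.

\begin{lem}\label{l:barrier}
There is a constant $c_2$ with the following property. Near every point $p$ with $r=\rho(p)\geq2$ there is a smooth function $\bar\rho\geq\rho$ with $\bar\rho(p)=r$ and $A\bar\rho(p)\leq c_2\kappa(r)$.
\end{lem}

\begin{proof}
On a minimal geodesic from $o$ to $p$, take the point $x$ with $d(x,p)=1$, and set $\bar\rho=r-1+d(x,\cdot)$. Then $\bar\rho\geq\rho$ by the triangle inequality, and $\bar\rho$ is smooth near $p$ because $(x,p)\in\mathcal W$. Between $x$ and $p$ we have $K\geq-\kappa^2(r)$. As $\coth\kappa\leq2$, the estimate \eqref{e:hess} gives
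\[
\Hess\bar\rho(v)\leq(2C^2+1)\kappa(r)F^2(v),\qquad v\in T_pM.
\]
Further, $F^2(-v)=g_{-v}(v,v)\leq C^2F^2(v)$ and $F(\mu_p)\leq1$. So $F(Y-\mu_p)\leq1+C$ for $Y\in D_pM$, and $\di\bar\rho(\mu_p)\leq1$. Hence
\[
A\bar\rho(p)\leq1+\tfrac12(2C^2+1)(1+C)^2\kappa(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Proposition \ref{p:conv}, it suffices to show that the function $u$ in \eqref{e:u} vanishes. The function $\psi(r)=\int_0^r\di t/\kappa(t)$ is concave and tends to infinity. For $\eps>0$, the function $u-\eps\psi(\rho)$ therefore attains its maximum at some point $p_\eps$, and $u(p_\eps)\to\sup u$ as $\eps\to0$.

Suppose that $\rho(p_\eps)\leq2$ along a sequence $\eps\to0$. Then $u$ attains its supremum, and at that point $u=Au\leq0$.

Otherwise $r=\rho(p_\eps)>2$ for all small $\eps$. Let $\bar\rho$ be given by Lemma \ref{l:barrier} at $p_\eps$. By concavity,
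\[
\psi(\rho)\leq\psi(r)+(\bar\rho-r)/\kappa(r),
\]
with equality at $p_\eps$. So $u-\eps\bar\rho/\kappa(r)$ has a local maximum at $p_\eps$, and
\[
u(p_\eps)=Au(p_\eps)\leq\eps A\bar\rho(p_\eps)/\kappa(r)\leq c_2\eps.
\]
In both cases $\sup u=0$.
\end{proof}

\section{Construction of exploding diffusions.}

We now prove Theorem \ref{thm:sharp}. By Proposition \ref{p:conv}, it is enough to show that the diffusions we construct are not stochastically complete.

\subsection{Almost flat non-reversible metrics.}

We write points of $\R\times\R^{m-1}$ as $(s,z)$ and tangent vectors as $(u,w)$. Every Riemannian metric $\alpha^2(s)u^2+|w|^2$ is flat. We use one such metric for $u>0$ and another for $u<0$, and join them inside a thin cone of directions. This creates almost no curvature.

Fix a smooth function $\Phi$ with $0\leq\Phi''\leq2$, $\Phi(t)=0$ for $t\leq0$ and $\Phi(t)=t^2/2$ for $t\geq1$. To obtain $\Phi''$, smooth the indicator of $(0,\infty)$ on a short interval to the right of $0$. Then restore the equalities $\int_0^1\Phi''\di t=1$ and $\int_0^1t\Phi''\di t=1/2$ by a small correction supported in $(1/2,1)$. Put
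\[
\Psi(u,w)=2|w|^2\Phi(u/|w|),\qquad\Psi(u,0)=\max\{u,0\}^2.
\]
This function is positively $2$-homogeneous and smooth off the origin. It vanishes for $u\leq0$ and equals $u^2$ for $u\geq|w|$. Moreover, $0\leq\Psi\leq2u^2$ and $0\leq\Psi_{uu}\leq4$.

\begin{lem}\label{l:block}
Let $b=b(s)\geq0$ be smooth with compact support, and let $0<\eps<1$. For all sufficiently small $\delta>0$, the formula
\begin{equation}\label{e:block}
F^2=u^2+|w|^2+b(s)\Psi(u,\delta w)
\end{equation}
defines a Finsler metric with
\[
|K|\leq\eps,\qquad(1-\eps)I\leq g\leq(1+2b+\eps)I,\qquad F\geq\sqrt b\,u.
\]
\end{lem}

\begin{proof}
The second derivatives of $\Psi$ are bounded. Hence
\[
g=I+\tfrac12b\,\Psi_{uu}(u,\delta w)\,\di s^2+O(\delta)
\]
uniformly, which gives strong convexity and the bounds on $g$. For $u\geq\delta|w|$ we have $F^2\geq bu^2$. For $0\leq u\leq\delta|w|$ we have $F\geq|w|\geq u/\delta\geq\sqrt b\,u$, once $\delta^2\max b\leq1$.

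In each of the open cones $\{u<0\}$ and $\{u>\delta|w|\}$, the metric agrees with a flat Riemannian metric. So $K=0$ for flagpoles in these cones. It remains to treat a neighbourhood of $\{0\leq u\leq\delta|w|\}$, with $s$ in the support of $b$. Put $u=\delta q$. Then
\[
\tfrac12F^2=\tfrac12|w|^2+\delta^2Q(s,q,w),\qquad Q=\tfrac12\big(q^2+b(s)\Psi(q,w)\big).
\]
The function $Q$ does not depend on $\delta$, and $Q_{qq}\geq1$. Since $\dot s=\delta q$, the Euler--Lagrange equations are
\begin{align*}
Q_{qq}\dot q+Q_{qw}\dot w&=\delta(Q_s-qQ_{qs}),\\
\dot w+\delta^2(Q_{wq}\dot q+Q_{ww}\dot w)&=-\delta^3qQ_{ws}.
\end{align*}
This linear system for $(\dot q,\dot w)$ is invertible at $\delta=0$. On the compact range $|q|\leq2|w|$, $\frac12\leq|w|\leq2$, its solution is therefore $\delta$ times a smooth function of $(s,q,w,\delta)$, for $\delta$ near $0$. The second equation then shows that $\dot w$ is $\delta^3$ times a smooth function. Since $\dot u=\delta\dot q$, the spray coefficients, defined by $\ddot x^i+2G^i=0$, have the form
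\[
G^i=\delta^2\,\widetilde G^i(s,u/\delta,w,\delta),
\]
with $\widetilde G^i$ smooth up to $\delta=0$.

With $x=(s,z)$ and $y=(u,w)$, the Riemann curvature is given by Berwald's formula \cite[Chapter 6]{Shen}:
\[
R^i_k=2G^i_{x^k}-y^jG^i_{x^jy^k}+2G^jG^i_{y^jy^k}-G^i_{y^j}G^j_{y^k}.
\]
Each $y$-derivative costs at most a factor $\delta^{-1}$. In the second term only $x^j=s$ contributes, and then $y^j=u=O(\delta)$. So all four terms are $O(\delta^2)$ when $|w|=1$. The operator $R$ is self-adjoint with respect to $g_y$, so the flag curvatures with flagpole $y$ lie between the extreme eigenvalues of $R/F^2(y)$. Thus $K=O(\delta^2)$ uniformly.
\end{proof}

The metric \eqref{e:block} is Euclidean where $b=0$. We can therefore combine infinitely many functions $b_n$ with disjoint, locally finite supports, each with its own $\delta_n$. In any of these pieces we may also replace $u$ by $-u$.

\subsection{Explosion for the Hilbert measure.}

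\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $M=(-\infty,1)\times\R^{m-1}$ and $I_n=(1-2^{-n},1-2^{-n-1})$ for $n\geq0$. Choose smooth $b_n\geq0$ with compact support in $I_n$ and $\int\sqrt{b_n}\,\di s=1$. Put
\[
F^2=u^2+|w|^2+\sum_{n\geq0}b_n(s)\,\Psi\big((-1)^nu,\delta_nw\big),
\]
with $\delta_n$ given by Lemma \ref{l:block}. Then $|K|\leq\eps$.

By the last inequality of the lemma, a curve that crosses $I_n$ in the direction $(-1)^n$ has length at least $1$ there. So $s$ stays away from $1$ on every forward ball and on every backward ball. Since $F$ also dominates the Euclidean norm, all these balls are relatively compact. Hence $F$ is forward and backward complete.

Write $\vol_2=W(s)\,\di s\,\di z$ and $P(s)=W(s)\,a(\di s,\di s)$. By Lemma \ref{l:sym}, $Af=(Pf')'/(2W)$ for functions of $s$. On $I_n$ we have $F^2\leq(1+2b_n)u^2+|w|^2$. So $W\leq\sqrt{1+2b_n}$ by \eqref{e:HT}, and $\int_{I_n}W\di s\leq2$.

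At each point, $F$ is Euclidean on one of the half-spaces $\{u>0\}$, $\{u<0\}$. Hence $D_p^*M$ contains a Euclidean half-ball on which $F^*$ is the Euclidean norm, and
\[
P=\frac1{\omega_m}\int_{D_p^*M}\Big(\frac{\partial F^*}{\partial\eta_1}\Big)^2\di\eta\geq\frac1{2m}.
\]
The integral \eqref{e:feller}, with $s_0=0$ and $s_\infty=1$, is therefore at most $2m\sum_{n\geq0}2^{-n}(n+1)<\infty$.
\end{proof}

\subsection{Explosion for a uniformly elliptic metric.}

Here the coefficient $\alpha$ oscillates with small amplitude and growing frequency. We change the step distribution between the rising and the falling parts of $\alpha$, so that their contributions to the drift do not cancel.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $0<\eps_1<\min\{\eps,1\}$ satisfy $(1+7\eps_1)/(1-\eps_1)\leq1+\eps$. Choose a smooth $1$-periodic function $\alpha_*$ that equals $1$ near $0$ and $1+\eps_1$ near $1/2$, and is monotone on $[0,1/2]$ and on $[1/2,1]$. Choose a smooth $1$-periodic $\chi_*\colon\R\to[0,1]$ that equals $0$ where $\alpha_*'>0$ and $1$ where $\alpha_*'<0$. Put
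\[
t(s)=s+s^3,\qquad\alpha(s)=\alpha_*(t(s)),\qquad\chi(s)=\chi_*(t(s)).
\]
On each interval $\{n\leq t(s)\leq n+1\}$, $n\in\mathbb Z$, apply Lemma \ref{l:block} with $b=\alpha^2-1\leq3\eps_1$, with $\eps_1$ in place of $\eps$, and with $\delta_n<1/8$. We obtain a metric on $\R^m$ with the required bounds on $K$ and $g$. It is comparable to the Euclidean metric, hence forward and backward complete.

Take smooth probability measures $\pi_0,\pi_1$ on the Euclidean unit sphere, invariant under $w\mapsto-w$ and supported in $\{1/4<u<1/2\}$ and $\{u>3/4\}$ respectively. Set
\[
\pi_\chi=(1-\chi)\pi_0+\chi\pi_1,\qquad k_\chi=\int u^2\,\di\pi_\chi\Big/\int u\,\di\pi_\chi.
\]
Then $k_0<k_1$. Consider the image of $\pi_{\chi(s)}$ under $(u,w)\mapsto(u/\alpha(s),w)$ and the image of $\pi_0$ under $(u,w)\mapsto(-u,w)$. Both are carried by the indicatrix, inside the two cones where $F$ is Riemannian. Let $\nu_p$ be their unique convex combination with mean zero. This family satisfies $\mathbf H_\nu$.

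Let $q(s)=\int u^2\di\nu_p\geq1/64$. The fraction of this integral that comes from $\{u>0\}$ is
\[
\theta(\alpha,\chi)=\frac{k_\chi}{k_\chi+\alpha k_0}.
\]
On the support of $\nu_p$, geodesics satisfy $\ddot s=-(\log\alpha)'u^2$ if $u>0$, and $\ddot s=0$ if $u<0$. So for functions of $s$,
\[
Af=\frac q2\big(f''-\theta\,(\log\alpha)'f'\big)=\frac{(Pf')'}{2W},\qquad P=\exp\Big(-\int_0^s\theta\,\di\log\alpha\Big),\quad W=\frac Pq.
\]
Over one period of $\alpha_*$, the function $\log P$ increases by
\[
c=\int_1^{1+\eps_1}\big(\theta(\alpha,1)-\theta(\alpha,0)\big)\frac{\di\alpha}\alpha>0.
\]
Thus $\log P(s)=c\,t(s)+O(1)$. For $0\leq y\leq x$ we have $t(x)-t(y)\geq(1+x^2)(x-y)$. Up to a constant factor, the integral \eqref{e:feller} is therefore at most
\[
\int_0^\infty\!\!\int_0^x\ex^{-c(1+x^2)(x-y)}\,\di y\,\di x\leq\int_0^\infty\frac{\di x}{c(1+x^2)}<\infty.\qedhere
\]
\end{proof}

On this manifold the walks with the Hilbert measure do converge, by Theorem \ref{thm:main}(a).

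\subsection{Optimality of the growth condition.}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Extend $\kappa$ by $\kappa(0)$ to negative arguments. Choose a smooth non-decreasing $\tilde\kappa$, constant near $0$, with $\kappa(r-1)\leq\tilde\kappa(r)\leq\kappa(r)$. Let $\varphi''=\tilde\kappa^2\varphi$, $\varphi(0)=0$, $\varphi'(0)=1$, and consider the complete metric $\di r^2+\varphi^2(r)g_{\mathbb S^{m-1}}$ on $\R^m$.

Its radial curvature is $-\tilde\kappa^2$. Its tangential curvature $(1-\varphi'^2)/\varphi^2$ is not smaller, since $\varphi'^2-1=\int_0^r2\tilde\kappa^2\varphi\varphi'\leq\tilde\kappa^2\varphi^2$. So $K\geq-\kappa^2(r)$.

The positive function $H=\varphi'/\varphi$ solves $H'=\tilde\kappa^2-H^2$. Comparison on $[r-1,r]$ gives
\[
H(r)\geq\tilde\kappa(r-1)\tanh\tilde\kappa(r-1)\geq\tfrac12\kappa(r-2),\qquad r\geq2.
\]
For a Riemannian metric with the Hilbert measure, $A=\Delta/2m$. So Lemma \ref{l:feller} applies with $P=\varphi^{m-1}$, $W=m\varphi^{m-1}$ and $s_0=2$. Integrating first in $x$, we bound \eqref{e:feller} by
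\[
m\int_2^\infty\!\!\int_y^\infty\ex^{-\frac{m-1}2\kappa(y-2)(x-y)}\,\di x\,\di y=\frac{2m}{m-1}\int_0^\infty\frac{\di r}{\kappa(r)}<\infty.\qedhere
\]
\end{proof}

\end{document}
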